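\documentclass[aps,prd,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Me}{M_{\rm eff}}
\newcommand{\EA}{E_{\rm ADM}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{Freely Falling 2-Surfaces and the Lower Bound of the Quasi-Local Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine in what sense the effective mass of a freely falling 2-surface, defined by Ikumi and Shiromizu, is bounded from below. It has no bound in terms of the area and the ADM energy: vacuum data of arbitrarily small energy contain nearly round spheres of unit size with arbitrarily negative mass. On an asymptotically flat maximal slice, however, we prove that it is positive on average. Under the null energy condition, its Newtonian potential along the inverse mean curvature flow is at least the Hawking mass of the initial surface divided by the area radius. Under the dominant energy condition, its integrated deviation from the Hawking mass is bounded by the ADM energy, and on a stable sphere it lies between $-2$ and $4$ times the Hawking mass. No symmetry or smallness is assumed, and the lower bounds are optimal even in vacuum. All the results hold also for Hayward's quasi-local energy.
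\end{abstract}

\maketitle

\section{Introduction}

The total energy $\EA$ of an isolated system is non-negative when the matter obeys the dominant energy condition \cite{SY,Witten}. One would like the energy of a finite region to share this property, but many of the quasi-local definitions do not \cite{Sz}. For such a definition it is important to know how negative it can be.

For the Hawking mass \cite{Hawking} much is known. On a slice of non-negative scalar curvature, Geroch found that it increases along the inverse mean curvature flow \cite{Geroch}, and Huisken and Ilmanen turned this into a proof of the Riemannian Penrose inequality \cite{HI}. Christodoulou and Yau showed that it is non-negative on stable spheres of constant mean curvature \cite{CY}. Pe\~nuela Diaz has recently obtained spacetime versions of the latter result \cite{PD1,PD2}.

The Hawking mass is not what test bodies measure directly. Ikumi and Shiromizu \cite{IS} covered a closed 2-surface with freely falling particles and read off an effective mass $\Me$ from the acceleration of its area elements. In vacuum $\Me$ is Hayward's energy \cite{Hay}, which differs from the Hawking mass by shear and twist terms. They found $\Me\simeq\frac{4\pi}{3}r^3(\rho+3P)$ for small spheres in matter and a negative value for certain small spheres in the Schwarzschild spacetime, and they left open the problem of proving a negative lower bound.

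Hayward had raised a similar question. He noted that negative values are easily produced locally, and asked for a positivity theorem based on asymptotic flatness and an energy condition, or one for sufficiently round spheres \cite[Sec.~9]{Hay}. His energy has been evaluated on small spheres \cite{Berg}, ellipsoids \cite{HWX} and tori \cite{HX}. We know of no general lower bound for either quantity in dynamical spacetimes, where the shear and twist enter with the unfavourable sign.

In this paper we answer these questions for maximal slices. Let $m$ be the Hawking mass computed in the slice, and let $S_r$ be the inverse mean curvature flow from a surface $S$, labelled by the area radius $r\ge r_0$. Under the hypotheses stated below we prove
\begin{gather*}
\int_{r_0}^\infty\frac{\Me(S_r)}{r^2}\,dr\ge\frac{m(S)}{r_0},\qquad
\int_{r_0}^\infty\bigl|\Me(S_r)-m(S_r)\bigr|\frac{dr}{r}\le\EA-m(S),\\
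-2\EA\le\Me\le4\EA\quad\mbox{on outer-minimizing stable spheres.}
\end{gather*}
We also show that the bound fails for general spheres. The flow and the stability inequality are taken from Refs.~\cite{HI,CY}. Our contribution is to find that they control the effective mass, shear and twist included, and to construct vacuum data which show that the resulting lower bounds cannot be improved.

We proceed as follows. Section II expresses $\Me$ through the data on a maximal slice and treats stable spheres. Section III reviews the flow and proves the two integral inequalities. Section IV constructs the vacuum examples, and Section V is a summary. Two technical steps are placed in the appendices.

\section{Effective mass and maximal slice}

We put $G=c=1$, use the signature $(-+++)$ and absorb the cosmological constant into $T_{ab}$.

\subsection{Effective mass in terms of the initial data}

Let $S$ be a closed spacelike 2-surface with metric $h_{ab}$, area form $\mu$ and area $4\pi r^2$. Test particles leave $S$ with a unit normal velocity $t^a$, and $n^a$ is the outward unit normal orthogonal to $t^a$. The effective mass of Ref.~\cite{IS} and Hayward's energy are
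\begin{align}
\Me(S)&=-\frac{r}{8\pi}\int_S\mu\Bigl(t^a\nabla_a\hat\theta+\frac12\hat\theta^2+\frac14\hat\sigma_{ab}\hat\sigma^{ab}\Bigr)
=\frac{r}{8\pi}\int_S\mu\bigl(h^{ab}R_{acbd}t^ct^d-\omega_a\omega^a\bigr),\label{def}\\
E_{\rm Hay}(S)&=\frac{r}{16\pi}\int_S\mu\bigl(R_{abcd}h^{ac}h^{bd}-2\omega_a\omega^a\bigr).
\end{align}
Here $\hat\theta$ and $\hat\sigma_{ab}$ are the expansion and shear of the falling surface, and $\omega_a=n_ch_a^b\nabla_bt^c$ is the twist. We write
\[
\rho=T_{ab}t^at^b,\qquad P=T_{ab}n^an^b.
\]
The null energy condition, applied to $t^a\pm n^a$, gives $\rho+P\ge0$. The dominant energy condition gives $|P|\le\rho$. Since $G_{ab}n^an^b=h^{ab}R_{acbd}t^ct^d-\frac12R_{abcd}h^{ac}h^{bd}$, we have
\begin{equation}
\Me(S)=E_{\rm Hay}(S)+r\int_S\mu\,P.\label{hay}
\end{equation}

From now on $S$ lies in a spacelike hypersurface $\Sigma$ and $t^a$ is the normal of $\Sigma$, so that the particles start at rest in the slice. Denote the metric, extrinsic curvature and Ricci tensor of $\Sigma$ by $q_{ab}$, $K_{ab}$ and $\cR_{ab}$. An index $n$ means contraction with $n^a$. Then $\hat\theta=h^{ab}K_{ab}$ and $\omega_a=h_a^bK_{bn}$. Taking traces of the Riemann tensor and using the Gauss equation of $\Sigma$, we have
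\begin{align}
h^{ab}R_{acbd}(t^ct^d+n^cn^d)&=R_{ab}(t^at^b+n^an^b)=8\pi(\rho+P),\\
\cR_{nn}&=h^{ab}R_{acbd}n^cn^d-\hat\theta K_{nn}+\omega_a\omega^a.
\end{align}
We assume that $\Sigma$ is maximal, $q^{ab}K_{ab}=0$, so that $K_{nn}=-\hat\theta$. When the two equations are substituted into Eq.~(\ref{def}), the twist cancels and we obtain
\begin{equation}
\Me(S)=\frac{r}{8\pi}\int_S\mu\Bigl[-\cR_{nn}+\hat\theta^2+8\pi(\rho+P)\Bigr].\label{key}
\end{equation}
Thus the null energy condition implies, for every surface in $\Sigma$,
\begin{equation}
\Me(S)\ge-\frac{r}{8\pi}\int_S\mu\,\cR_{nn}.\label{ric}
\end{equation}
The right hand side is the Ricci integral which is known to give $\EA$ on large spheres \cite{AH,MTX}. The integrand of Eq.~(\ref{key}) depends only on the tangent plane, so $\Me$ makes sense for $C^1$ surfaces.

By Eq.~(\ref{hay}), deleting $P$ from Eq.~(\ref{key}) gives $E_{\rm Hay}$. Therefore \emph{every theorem below holds for $E_{\rm Hay}$ too, with the energy conditions replaced by $\rho\ge0$.}

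\subsection{Comparison with the Hawking mass}

Let $H$ be the mean curvature of $S$ in $\Sigma$ and $a_{ab}$ the trace-free part of its second fundamental form. We use the Hawking mass in Geroch's form,
\begin{equation}
m(S)=\frac r2\Bigl(1-\frac1{16\pi}\int_S\mu H^2\Bigr).
\end{equation}
Suppose that $S$ is connected and has genus ${\sf g}$. The Gauss equation of $S$ and the Gauss--Bonnet theorem give
\begin{equation}
\int_S\mu\,\cR_{nn}=\int_S\mu\Bigl(\frac12\cR+\frac14H^2-\frac12|a|^2\Bigr)-4\pi(1-{\sf g}),\label{gauss}
\end{equation}
and the Hamiltonian constraint is $\cR=|K|^2+16\pi\rho$, where $|K|^2=K_{ab}K^{ab}$. Hence Eq.~(\ref{key}) becomes
\begin{equation}
\Me(S)-m(S)=-\frac{r{\sf g}}2+\frac r{16\pi}\int_S\mu\bigl(|a|^2+2\hat\theta^2-|K|^2+16\pi P\bigr).\label{diff}
\end{equation}
We compare this with the quantity
\begin{equation}
\Gamma(S)\equiv m(S)+\frac r{8\pi}\int_S\mu\bigl(|a|^2+\cR_{nn}\bigr)
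=\frac{r{\sf g}}2+\frac r{16\pi}\int_S\mu\bigl(|a|^2+|K|^2+16\pi\rho\bigr),\label{Gamma}
\end{equation}
where the second equality again follows from Eq.~(\ref{gauss}). On a maximal slice $|K|^2\ge K_{nn}^2+\frac12\hat\theta^2=\frac32\hat\theta^2$, so $2\hat\theta^2-|K|^2$ lies between $-|K|^2$ and $|K|^2$. If $|P|\le\rho$, each term of Eq.~(\ref{diff}) is bounded by the corresponding term of Eq.~(\ref{Gamma}), and
\begin{equation}
\bigl|\Me(S)-m(S)\bigr|\le\Gamma(S).\label{two}
\end{equation}

For symmetric spheres in a slice with $K_{ab}=0$, Eq.~(\ref{diff}) reads $\Me=m+4\pi r^3P$. For example,
\begin{equation}
\begin{array}{lll}
m=M,\quad&\Me=M&\mbox{(Schwarzschild)},\\[3pt]
m=M-e^2/2r,\quad&\Me=M-e^2/r&\mbox{(Reissner--Nordstr\"om)},\\[3pt]
m=\frac{4\pi}3r^3\rho,\quad&\Me=\frac{4\pi}3r^3(\rho+3P)\quad&\mbox{(closed Friedmann model with $K_{ab}=0$)}.
\end{array}\label{table}
\end{equation}

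\subsection{The evaluation on stable spheres}

A \emph{stable sphere} is a topological sphere in $\Sigma$ of constant $H$ such that
\begin{equation}
J(\phi)\equiv\int_S\mu\Bigl[|D\phi|^2-\Bigl(\frac12H^2+|a|^2+\cR_{nn}\Bigr)\phi^2\Bigr]\ge0
\end{equation}
for all $\phi$ with $\int_S\mu\,\phi=0$, where $D_a$ is the derivative on $S$. This says that the area is a minimum to second order at fixed volume.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $S$ be a stable sphere in a maximal slice. The null energy condition implies $\Me(S)\ge-2m(S)$, and the dominant energy condition implies}
\begin{equation}
-2m(S)\le\Me(S)\le4m(S).\label{range}
\end{equation}

Proof: We use the test functions of Ref.~\cite{CY}. By Hersch's lemma \cite{Hersch} there is a conformal diffeomorphism from $S$ to the unit sphere whose components $\phi^i$ have zero mean. They satisfy $\sum_i(\phi^i)^2=1$ and $\sum_i\int_S\mu|D\phi^i|^2=8\pi$. Thus
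\begin{equation}
0\le\sum_iJ(\phi^i)=8\pi-\int_S\mu\Bigl(\frac12H^2+|a|^2+\cR_{nn}\Bigr)=\frac{8\pi}r\,(3m-\Gamma).\label{hersch}
\end{equation}
Equations (\ref{ric}) and (\ref{Gamma}) give $\Me\ge m-\Gamma\ge-2m$. Under the dominant energy condition, Eq.~(\ref{two}) gives $\Me\le m+\Gamma\le4m$. $\square$

\medskip
The interval (\ref{range}) is exactly the range of the small sphere value $\frac{4\pi}3r^3(\rho+3P)$ for $|P|\le\rho$. That range therefore persists for stable spheres of any size, in the presence of gravitational waves. Both ends are attained in the last line of Eq.~(\ref{table}), since geodesic spheres in a round 3-sphere are stable.

\section{Bounds based on the inverse mean curvature flow}

\subsection{Brief review of the flow}

In this section $\Sigma$ is a connected maximal slice with a smooth compact inner boundary $S$ of area $4\pi r_0^2$. The boundary may be disconnected. Outside a compact set, $\Sigma$ consists of one end on which
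\[
q_{ij}-\delta_{ij}=O(|x|^{-1}),\qquad K_{ij}=O(|x|^{-2}),\qquad T_{ab}=O(|x|^{-3}).
\]
Each of the first two derivatives of $q_{ij}$ falls off one power faster, and $\rho$ is integrable. We assume that $S$ is \emph{outer-minimizing}, that is, no surface enclosing it has smaller area. By the divergence theorem, this holds whenever the exterior of $S$ is foliated by surfaces with $H>0$.

The flow moves $S$ outward with speed $1/H$. The weak solution of Huisken and Ilmanen jumps to an enclosing surface of the same area when necessary, and it exists for all time. We label it by the area radius, so that the flow time is $2\ln(r/r_0)$. We put $S_{r_0}=S$ and $m(r)=m(S_r)$. The following facts are proved in Ref.~\cite{HI}.

(i) Each $S_r$ is an outer-minimizing $C^1$ surface of area $4\pi r^2$ with bounded weak mean curvature. For almost every $r$ its second fundamental form is square integrable and the Gauss--Bonnet formula holds \cite[Secs.~1, 3 and 5]{HI}.

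(ii) With no condition on the curvature, for $r_1=r_0$ or almost every $r_1$, and for almost every $r_2>r_1$,
\begin{equation}
\frac{m(r_2)}{r_2}-\frac{m(r_1)}{r_1}\ge\frac1{8\pi}\int_{r_1}^{r_2}\frac{dr}r\int_{S_r}\mu\bigl(|a|^2+\cR_{nn}\bigr).\label{growth}
\end{equation}
This is the evolution inequality for $\int\mu H^2$ \cite[Sec.~5]{HI}. See also Ref.~\cite{HK}, and Theorem 1.1 of Ref.~\cite{BPP} with $p=1$, $\alpha=2$.

(iii) As $r\to\infty$ the surfaces leave every compact set, and the ratio of the largest to the smallest value of $|x|$ on $S_r$ tends to one \cite[Sec.~7]{HI}.

(iv) Suppose that $\cR\ge0$ and that $\Sigma$ is diffeomorphic to the complement in $\mathbb R^3$ of a bounded domain with connected boundary. Then $S_r$ is connected, $m(r)$ is non-decreasing and $m(r)\le\EA$ \cite[Secs.~4, 5 and 7]{HI}.

\subsection{Positivity on average}

In Newtonian theory, a mass $M(r)$ within radius $r$ produces a potential well of depth $\int_{r_0}^\infty M\,dr/r^2$. We now form this integral with the effective mass.

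\medskip\noindent\textbf{Theorem 2.} \emph{If the null energy condition holds on $\Sigma$, then}
\begin{equation}
\int_{r_0}^\infty\frac{\Me(S_r)}{r^2}\,dr\ge\frac{m(S)}{r_0}=\frac12-\frac1{32\pi}\int_S\mu H^2.\label{avg}
\end{equation}

Proof: Combining Eqs.~(\ref{ric}) and (\ref{growth}), we have for almost every $r_2$
\[
\int_{r_0}^{r_2}\frac{\Me(S_r)}{r^2}\,dr\ge-\frac1{8\pi}\int_{r_0}^{r_2}\frac{dr}r\int_{S_r}\mu\,\cR_{nn}\ge\frac{m(S)}{r_0}-\frac{m(r_2)}{r_2}.
\]
In Appendix A we show that $\Me(S_r)$ is bounded and that $\limsup_{r\to\infty}m(r)/r\le0$. Letting $r_2\to\infty$ gives the result. $\square$

\medskip
The proof uses neither $\rho\ge0$ nor the Gauss--Bonnet theorem, so it applies to any topology and to any number of black holes. Since $r_0\,dr/r^2$ is a probability measure, the theorem says that an average of $\Me$ is at least $m(S)$. If $S$ is a minimal surface, the right hand side is $1/2$. In Newtonian language, the escape velocity computed from the effective mass is then at least the speed of light. Equation (\ref{table}) shows that equality holds in the Schwarzschild and Reissner--Nordstr\"om spacetimes.

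If $S$ is not outer-minimizing, the flow first jumps to an enclosure of least area, on which $\int\mu H^2$ is no larger \cite[Sec.~1]{HI}. The inequality between the two outer members of Eq.~(\ref{avg}) then remains true, with $r_0$ the area radius of that enclosure.

\subsection{The bound by the ADM energy}

\noindent\textbf{Theorem 3.} \emph{Let $\Sigma$ have the topology in {\rm(iv)} and satisfy the dominant energy condition. Then}
\begin{equation}
\EA\ge m(S)+\int_{r_0}^\infty\bigl|\Me(S_r)-m(r)\bigr|\frac{dr}r.\label{penrose}
\end{equation}
\emph{Further, the following statements hold.}

\emph{{\rm(a)} If $m(S)\ge0$, the negative part $\Me^-=\max(-\Me,0)$ satisfies}
\begin{equation}
\int_{r_0}^\infty\Me^-(S_r)\frac{dr}r\le\EA-m(S).\label{neg}
\end{equation}

\emph{{\rm(b)} If $m(S)>0$, the set of radii at which $\Me(S_r)\le0$ has length at most $\ln[\EA/m(S)]$ in the variable $\ln r$.}

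\emph{{\rm(c)} If $S$ is a stable sphere, then $-2\EA\le\Me(S)\le4\EA$.}

\medskip
Proof: The constraint gives $\cR\ge0$, so (iv) applies. The monotone function $m(r)$ is differentiable almost everywhere. Divide Eq.~(\ref{growth}) by $r_2-r_1$ and let $r_2\to r_1$. By Lebesgue's differentiation theorem and the definition (\ref{Gamma}), we obtain $r\,m'(r)\ge\Gamma(S_r)$ for almost every $r$. Since $S_r$ is connected, Eq.~(\ref{two}) gives
\begin{equation}
r\,m'(r)\ge\bigl|\Me(S_r)-m(r)\bigr|.\label{ode}
\end{equation}
A non-decreasing function increases by at least the integral of its derivative. Thus $\int_{r_0}^\infty m'dr\le\EA-m(S)$, which proves Eq.~(\ref{penrose}).

In case (a) we have $m(r)\ge0$, so $\Me^-\le|\Me-m|$. In case (b), Eq.~(\ref{ode}) gives $(\ln m)'\ge1/r$ almost everywhere on the set where $\Me\le0$, while $\ln m$ increases by at most $\ln[\EA/m(S)]$ in total. Statement (c) follows from Theorem 1 and $m(S)\le\EA$. $\square$

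\medskip
For a minimal surface of area $A$ we have $m(S)=\sqrt{A/16\pi}$, and Eq.~(\ref{penrose}) is the Penrose inequality of Ref.~\cite{HI} with an additional non-negative term. Any departure of the effective mass from the Hawking mass requires energy in excess of the irreducible mass. A related use of Geroch's identity, in connection with the Brown--York energy, appears in Ref.~\cite{WBW}.

In spherical symmetry with $K_{ab}=0$ we have $m'=4\pi r^2\rho$, and Eq.~(\ref{ode}) is just the condition $|P|\le\rho$. Hence it cannot be improved when matter is allowed. In the next section we show that gravitational waves alone can play the part of matter with $P=-\rho$.

\section{Negative effective mass in vacuum spacetimes}

\subsection{Initial data with a shell of waves}

We use the conformal method \cite{York} with an odd-parity tensor harmonic \cite{RW}. On flat $\mathbb R^3$ put $s=|x|$, and let $\gamma_{AB}$ and $\cD_A$ be the metric and derivative of the unit sphere. Let $\chi$ be a multiple of $\sum_i(x^i/s)^4-\frac35$. This is a spherical harmonic of degree four with the symmetry of the cube. Define
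\[
X_A=\epsilon_A{}^B\cD_B\chi,\qquad Y_{AB}=\cD_{(A}X_{B)}.
\]
Then $\cD^AX_A=0$, $\gamma^{AB}Y_{AB}=0$ and $\cD^BY_{AB}=-9X_A$. We normalize $\chi$ by $\int|Y|^2d\Omega=9\int|X|^2d\Omega=16\pi$.

For a smooth function $f(s)$ of compact support in $(0,\infty)$, consider the trace-free tensor
\begin{equation}
\tau_{ss}=0,\qquad\tau_{sA}=\frac{9f}{s^2}X_A,\qquad\tau_{AB}=f'Y_{AB}.
\end{equation}
Its divergence has the components $s^{-2}\cD^A\tau_{sA}$ and $s^{-2}[\partial_s(s^2\tau_{sA})+\cD^B\tau_{AB}]$, and both vanish. We also define
\begin{equation}
\nu(s)\equiv\frac1{16\pi}\int_{|x|<s}|\tau|^2d^3x,\qquad\nu'(s)=\frac{f'^2}{s^2}+\frac{18f^2}{s^4}.
\end{equation}

The data $q_{ij}=u^4\delta_{ij}$, $K_{ij}=\varepsilon u^{-2}\tau_{ij}$ are maximal, and they satisfy the vacuum constraints if
\begin{equation}
\Delta u=-\frac{\varepsilon^2}8|\tau|^2u^{-7},\qquad u\to1\quad(s\to\infty).
\end{equation}
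Let $v$ be the decaying solution of $\Delta v=-|\tau|^2/8$. Then $1$ is a subsolution and $1+\varepsilon^2v$ is a supersolution, so there is a smooth solution between them. It is unique by the maximum principle, and
\begin{equation}
u(x)=1+\frac{\varepsilon^2}{32\pi}\int\frac{|\tau|^2u^{-7}}{|x-y|}\,d^3y,\qquad
\EA=\frac{\varepsilon^2}{16\pi}\int|\tau|^2u^{-7}d^3y.\label{u}
\end{equation}
These complete, asymptotically flat data generate a vacuum spacetime \cite{CB}.

Fix a smooth $Z$ supported in $(-1,1)$ with $Z(0)=0$ and $Z'(0)=1$. We take
\begin{equation}
f(s)=f_0(s)+\lambda w\,Z\Bigl(\frac{s-1}w\Bigr),\qquad0<w<\frac14,
\end{equation}
where $f_0$ is supported in $(\frac14,\frac12)$. The second term is a shell of amplitude $\lambda$ and width $2w$ around the unit sphere. Note that $f(1)=0$ and $\nu'(1)=\lambda^2$.

\subsection{Absence of a bound for general spheres}

\noindent\textbf{Theorem 4.} \emph{For any $\eta>0$ there are maximal vacuum data on $\mathbb R^3$ with $\EA<\eta$ which contain an umbilic, outer-minimizing sphere $S$ such that $|r-1|<\eta$, $|m(S)|<\eta$ and}
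\[
\Me(S)<-1/\eta
\]
\emph{for every choice of the normal velocity $t^a$.}

\medskip
Proof: Put $\varepsilon=1$ and $f_0=0$, fix $\lambda$ and let $w\to0$. The source in Eq.~(\ref{u}) is uniformly bounded and is supported in a shell whose volume tends to zero. Since $|x-y|^{-2}$ is locally integrable, $u-1$ and $s|\partial u|$ tend to zero uniformly, and $\EA\to0$.

The coordinate spheres are umbilic, with $H=u^{-2}(2/s+4\partial_su/u)$. This is positive for small $w$, so $S=\{s=1\}$ is outer-minimizing. Moreover $r\to1$ and $m(S)\to0$. On $S$ we have $\hat\theta=0$, $\omega_a=0$ and $|K|^2=\lambda^2u^{-12}|Y|^2$. Equation (\ref{diff}) gives
\begin{equation}
\Me(S)=m(S)-\frac r{16\pi}\int_S\mu|K|^2\longrightarrow-\lambda^2,
\end{equation}
and $\lambda$ is arbitrary.

Finally, in vacuum $\Me=E_{\rm Hay}$, whose curvature term does not depend on $t^a$. Its twist term is never positive and vanishes for the normal of the slice. No other choice of $t^a$ can therefore give a larger value. $\square$

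\subsection{Optimality of the bounds}

\noindent\textbf{Theorem 5.} \emph{For any $\eta>0$, each of the following occurs in maximal vacuum data on $\mathbb R^3$ which have $\EA>0$ and are arbitrarily close to flat data in any $C^k$ norm.}

\emph{{\rm(a)} An outer-minimizing stable sphere has $\Me<-(2-\eta)\EA$.}

\emph{{\rm(b)} The flow from an outer-minimizing sphere $S$ with $0<m(S)<\EA$ has}
\[
\int_{r_0}^\infty\Me^-(S_r)\frac{dr}r>(1-\eta)\bigl[\EA-m(S)\bigr].
\]

Proof: Choose $f_0$ so that $\nu(\frac12)=1$. We first fix $f$ and let $\varepsilon\to0$. Equation (\ref{u}) and elliptic regularity give $u=1+\varepsilon^2v+O(\varepsilon^4)$ in every $C^k$ norm, so that
\begin{equation}
\EA=\varepsilon^2\nu(\infty)+O(\varepsilon^4),\qquad
\cR_{ij}=-2\varepsilon^2\bigl(\partial_i\partial_jv+\delta_{ij}\Delta v\bigr)+O(\varepsilon^4).
\end{equation}
On the flat sphere of radius $s$, the integrals of $\partial_sv$ and $\Delta v$ are $-2\pi\nu$ and $-2\pi\nu'$. The integral of $\partial_s^2v$ is then $-2\pi\nu'+4\pi\nu/s$. Now consider any spheres which converge smoothly to this one as $\varepsilon\to0$. They have $\hat\theta=o(\varepsilon)$, and Eq.~(\ref{key}) gives
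\begin{equation}
\Me=\varepsilon^2\bigl[\nu(s)-s\nu'(s)\bigr]+o(\varepsilon^2).\label{weak}
\end{equation}
If also $a_{ab}=O(\varepsilon^2)$, Eqs.~(\ref{diff}) and (\ref{Gamma}) give
\begin{equation}
m=\varepsilon^2\nu(s)+o(\varepsilon^2),\qquad\Gamma=\varepsilon^2s\nu'(s)+o(\varepsilon^2).\label{weak2}
\end{equation}

(a) Take $\lambda^2<3$, so that $\nu'(1)<3\nu(1)$. In Appendix B we show that there is then an outer-minimizing stable sphere within $O(\varepsilon^2)$ of $\{s=1\}$. By Eq.~(\ref{weak}),
\[
\lim_{\varepsilon\to0}\frac{\Me}{\EA}=\frac{\nu(1)-\lambda^2}{\nu(\infty)}.
\]
As $w\to0$, both $\nu(1)$ and $\nu(\infty)$ tend to $1$. The ratio is therefore as close to $-2$ as we like when $\lambda^2$ is close to $3$ and $w$ is small.

(b) Take $\lambda^2=1/w$ and $S=\{s=\frac12\}$. By Eq.~(\ref{weak2}),
\[
m(S)=\varepsilon^2+o(\varepsilon^2),\qquad\EA-m(S)=\varepsilon^2[\nu(\infty)-1]+o(\varepsilon^2).
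\]
For $\varepsilon=0$ the flow consists of coordinate spheres. The classical flow is parabolic, so for small $\varepsilon$ it exists up to $r=2$, and its leaves converge smoothly and uniformly to coordinate spheres. These leaves and the Euclidean dilations of the last one foliate the exterior of $S$ with $H>0$. Each leaf is thus strictly outer-minimizing, and the classical flow coincides with the weak one \cite[Sec.~2]{HI}. Using Eq.~(\ref{weak}) we find
\[
\int_{r_0}^\infty\Me^-\frac{dr}r\ge-\int_{1-w}^{1+w}\Me\frac{dr}r
\ge\varepsilon^2\Bigl[\nu(\infty)-1-\nu(\infty)\ln\frac{1+w}{1-w}\Bigr]+o(\varepsilon^2).
\]
As $w\to0$, the logarithm tends to zero while $\nu(\infty)-1\to\int Z'^2>0$. Choosing first $w$ and then $\varepsilon$ small proves the claim. $\square$

\section{Summary}

We have found in what sense the effective mass of a freely falling 2-surface, and Hayward's energy, are bounded from below. The area and the total energy give no bound for a single general surface, because a thin shell of gravitational waves can lower $\Me$ by any amount at an arbitrarily small cost in energy.

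On a maximal slice the negative values are nevertheless limited. Along the inverse mean curvature flow, the average of $\Me$ with the inverse square weight is at least the initial Hawking mass. The deviation of $\Me$ from the Hawking mass, integrated in $\ln r$, is at most $\EA-m(S)$. On outer-minimizing stable spheres the negative lower bound expected in Ref.~\cite{IS} does exist, and it is
\begin{equation}
\Me(S)\ge-2\EA.
\end{equation}
The constants in these three inequalities are optimal in vacuum.

Some condition on the slice is needed. In Minkowski spacetime $\Me=-(r/8\pi)\int\mu\,\omega_a\omega^a$, so Eq.~(\ref{avg}) fails on a bent slice if $m(S)=0$ and the leaves acquire twist. Maximal slices exist in a large class of asymptotically flat spacetimes \cite{Bartnik}. We have not obtained corresponding bounds in terms of the Bondi energy, nor classified the cases of equality.

\appendix

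\section{The flow near infinity}

Let $s_-$ and $s_+$ be the smallest and largest values of $|x|$ on $S_r$. By (iii), $s_-\to\infty$ and $s_+/s_-\to1$. Radial projection of $S_r$ onto $\{|x|=s_-\}$ is surjective and does not increase the Euclidean area, so $r\ge[1-o(1)]s_-$. Since $S_r$ is outer-minimizing, $r\le[1+o(1)]s_+$. Thus $s_\pm/r\to1$. The integrand of Eq.~(\ref{key}) is then $O(r^{-3})$, and $\Me(S_r)$ is bounded.

The tangential divergence of $\xi=x^i\partial_i$ on $S_r$ is $2+o(1)$. The first variation formula and the Schwarz inequality give
\[
[2+o(1)]\,4\pi r^2=\int_{S_r}\mu H\,\xi^an_a\le[1+o(1)]\,r\,(4\pi r^2)^{1/2}\Bigl(\int_{S_r}\mu H^2\Bigr)^{1/2}.
\]
Hence $\liminf\int_{S_r}\mu H^2\ge16\pi$, which means $\limsup m(r)/r\le0$.

\section{A stable sphere in the shell of waves}

We assume $\nu'(1)<3\nu(1)$ and take $\varepsilon$ small. The function $|\tau|^2$ is invariant under the symmetry group of the cube, and so is $u$ by uniqueness. Consider invariant graphs $s=1+\psi$ over the unit sphere. At $\varepsilon=0$ and $\psi=0$, the linearization of the mean curvature is $-(\cD^A\cD_A+2)$. Its kernel consists of the harmonics of degree one, and no non-zero such harmonic is invariant. The implicit function theorem in invariant H\"older spaces therefore gives a smooth graph $S$ with $H=2$ and $\psi=O(\varepsilon^2)$ in $C^{2,\alpha}$. In particular $a_{ab}=O(\varepsilon^2)$. Since $u-1$ and $s|\partial u|$ are uniformly $O(\varepsilon^2)$, all the outward dilations of $S$ have $H>0$, so $S$ is outer-minimizing.

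It remains to prove stability. The functions $e^i=x^i/s$ have zero mean on $S$ by symmetry. Write a function of zero mean as $\phi=e+\phi_\perp$, where $e$ is in the span of the $e^i$ and $\phi_\perp$ is orthogonal to that span in $L^2(S)$. The form $J$ and the area form differ by $O(\varepsilon^2)$ from those of the flat unit sphere. On that sphere the $e^i$ lie in the kernel of $J$, and the next eigenvalue is $4$. Hence, with positive constants $c$ and $C$ independent of $\varepsilon$,
\[
J(\phi_\perp)\ge c\|\phi_\perp\|_{H^1}^2,\qquad|J(e,\phi_\perp)|\le C\varepsilon^2\|e\|_{L^2}\|\phi_\perp\|_{H^1}.
\]
The group acts irreducibly on the span of the $e^i$, so $J(e)=\kappa\|e\|_{L^2}^2$ with $4\pi r^2\kappa=\sum_iJ(e^i)$. It follows that
\[
J(\phi)\ge\bigl(\kappa-C^2\varepsilon^4/c\bigr)\|e\|_{L^2}^2.
\]

The induced metric $u^4[(1+\psi)^2\gamma+d\psi^2]$ is conformal to $\gamma$ up to $O(\varepsilon^4)$. Thus $\sum_i\int_S\mu|De^i|^2=8\pi+O(\varepsilon^4)$. The calculation in Eq.~(\ref{hersch}), together with Eq.~(\ref{weak2}), now gives
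\[
4\pi r^2\kappa=\frac{8\pi}r(3m-\Gamma)+O(\varepsilon^4)=8\pi\varepsilon^2\bigl[3\nu(1)-\nu'(1)\bigr]+o(\varepsilon^2).
\]
This is positive and of order $\varepsilon^2$. Therefore $J(\phi)\ge0$ for small $\varepsilon$, and $S$ is stable.

\end{document}
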